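\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\LL{\mathsf L}
\newcommand\mc{\mathcal}
\newcommand\mf{\mathfrak}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}

\title{Deformation Types of Moduli Spaces of Sheaves\\ on Kodaira Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify up to deformation, in every rank, the moduli spaces of stably irreducible sheaves with fixed Chern classes and positive discriminant on primary Kodaira surfaces. Apart from the dimension $2n+2$ and the degree of the surface there is exactly one invariant, a divisor $m$ of $n$. The analogue of Yoshioka's theorem for abelian surfaces holds precisely when $m=1$. In that case the compact holomorphic symplectic moduli space of rank-$r$ sheaves with fixed determinant deforms to an \'etale cover of degree $r^2$ of a Douady space. When $\gcd(m,n/m)>1$, none of its finite covers is even homotopy equivalent to a finite cover of a Douady space of a Kodaira surface.
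\end{abstract}

\tableofcontents

\section{Introduction}
Moduli spaces of sheaves on holomorphic symplectic surfaces are a principal source of holomorphic symplectic manifolds. On K3 and abelian surfaces, raising the rank produces no new deformation types. A smooth compact moduli space of stable sheaves with primitive Mukai vector and dimension $2n+2\geq4$ on an abelian surface $A$ deforms to $\Pic^0(A)\times A^{[n]}$, and on a K3 surface one obtains deformations of Hilbert schemes \cite{OG,Yos}.

The non-K\"ahler compact holomorphic symplectic surfaces are the primary Kodaira surfaces. Toma \cite{Toma} showed that their stably irreducible sheaves with fixed determinant form compact holomorphic symplectic manifolds. Aprodu, Moraru and Toma \cite{AMT} identified the two-dimensional ones of rank two as Kodaira surfaces. Boulter \cite{Bou} proved that those of rank two and positive dimension are neither K\"ahler nor simply connected. He asked whether the theorem above extends to Kodaira surfaces, and suggested that finite covers might reconcile the compact moduli spaces with Douady spaces. We answer the first question in all ranks, and determine when the suggestion is correct.

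Let $\pi:X\to B$ be a primary Kodaira surface. It is a principal bundle under an elliptic curve $T$. We write its Chern class as
$$dh\in H^2(B,H_1(T,\Z))=H_1(T,\Z),\qquad d\geq1,\quad h\text{ primitive}.$$
Modulo torsion $H^2(X,\Z)=H^1(B,\Z)\otimes H^1(T,\Z)$, so a class $c_1$ can be contracted with $h$ to give $c_1(h)\in H^1(B,\Z)$. For stably irreducible invariants $(r,c_1,c_2)$ put
$$n=rc_2-\tfrac{r-1}{2}c_1^2,\qquad m=\gcd\big(r,c_1(h)\big).$$
We always assume $n\geq1$, and we call $(n,d,m)$ the \emph{type}. Let
$$N=\mc M_{r,c_1,c_2}(X)\supset M=\mc M_{r,\delta,c_2}(X)$$
be the moduli spaces with fixed Chern classes and with fixed determinant $\delta$. They have dimensions $2n+2$ and $2n$. In rank one they are $\Pic^0(X)\times X^{[n]}$ and $X^{[n]}$, of type $(n,d,1)$. Since $\Pic^0(X)$ is not compact, neither is $N$. By \emph{deformation equivalence} we mean the relation generated by holomorphic submersions over connected manifolds which are $C^\infty$ fibre bundles.

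\begin{theorem}\label{main}
For moduli spaces $N$ and $N'$ of stably irreducible sheaves with fixed Chern classes, of any ranks and on any primary Kodaira surfaces, the following are equivalent:
\begin{enumerate}[i.]
\item $N$ and $N'$ are deformation equivalent;
\item $N$ and $N'$ are homotopy equivalent;
\item $N$ and $N'$ have the same type.
\end{enumerate}
The types which occur are the triples $(n,d,m)$ with $m\mid n$. In particular, $N$ deforms to $\Pic^0(X)\times X^{[n]}$ if and only if $m=1$.
\end{theorem}

The condition $m=1$ holds whenever $r$ and $n$ are coprime. For the compact moduli spaces we prove the following. Douady spaces are understood to be those of primary Kodaira surfaces, and covers are connected.

\begin{theorem}\label{compact}
Let $M$ be a moduli space of stably irreducible sheaves with fixed determinant, of rank $r$ and type $(n,d,m)$.
\begin{enumerate}[i.]
\item If $m=1$, then $M$ is deformation equivalent to an abelian \'etale cover of $X^{[n]}$ of degree $r^2$.
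\item If $M'$ is another such space of the same type, of any rank, then $M$ and $M'$ have deformation equivalent finite \'etale covers.
\item If $n\geq3$, $m>1$, and $r$ is coprime to $c_1$ modulo torsion, then $M$ is not homotopy equivalent to a finite cover of a Douady space.
\item For $n\geq3$, the homotopy type of any finite cover of $M$ determines $\gcd(m,n/m)$. If this number exceeds $1$, then no finite cover of $M$ is homotopy equivalent to a finite cover of a Douady space.
\end{enumerate}
\end{theorem}

The coprimality assumption in (iii) is automatic in the range $\Delta<t(r,c_1)$ studied in \cite{Bou}, so there (i) is sharp for $n\geq3$. The last case of (iv) already occurs for eight-dimensional moduli spaces of rank two.

In section \ref{Spectral} we describe $N$ as a moduli space of one-dimensional sheaves on $B\times T$, twisted by a gerbe of infinite order. The twisted spectral construction is developed in \cite{DP,BM,BHT}. We compare these sheaves with untwisted ones locally on the space of curves. This is the Tate--Shafarevich twisting used by Markman \cite{Mar} for K3 surfaces and studied in general in \cite{AR,Aba}. Abasheva has announced that Bogomolov--Guan manifolds are such twists of generalized Kummer varieties; see \cite{KR}.

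In section \ref{Deform} we deform $B\times T$, with its gerbe, to a simple abelian surface. There the Kodaira surface and the rank have no meaning, and we can specialize again to a problem of a different rank. The determinant has no meaning there either. We therefore deform $M$ as a \emph{quotient} of an infinite cover of $N$ by a varying action of $\C^2$.

In section \ref{Applications} we compute intersection numbers on the moduli spaces and recover $m$ from them.

\section{Preliminaries}
\subsection{Stably Irreducible Sheaves}
We use the following facts about $X$ \cite{ABT,Brin}. Every irreducible curve is a fibre $T_b$. The torsion of $H^2(X,\Z)$ has order $d$ and is generated by a fibre. Restriction of line bundles to the fibres identifies $NS(X)$ modulo torsion with $\Hom(B,\Pic^0T)$, and a homomorphism $\varphi$ has square $-2\deg\varphi$. We have $\Pic^0(X)=H^1(X,\mc O)/H^1(X,\Z)\cong\C^2/\Z^3$. The restriction $H^1(X,\mc O)\to H^1(T,\mc O)$ is onto with kernel $H^1(B,\mc O)$. The restriction $H^1(X,\Z)\to H^1(T,\Z)$ has kernel $H^1(B,\Z)$, and its image is the annihilator of $h$.

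For any $r\geq1$, $c_1\in NS(X)$ and $c_2\in\Z$, a torsion-free sheaf with these invariants exists if and only if $rc_2-\frac{r-1}2c_1^2\geq0$. For $r\geq2$ this follows from the main theorem of \cite{ABT}.

\begin{definition}
The invariants $(r,c_1,c_2)$ are \emph{stably irreducible} if no torsion-free sheaf with the corresponding rational Chern character has a subsheaf of rank strictly between $0$ and $r$.
\end{definition}

All torsion-free sheaves with such invariants are stable. The spaces $N$ and $M$ are complex manifolds, and $M$ is compact and holomorphic symplectic \cite{Toma}. The next construction refines one in \cite[Section 2]{Bou}.

\begin{proposition}\label{exist}
If $m$ divides both $r$ and $n$, then for every $d$ there are stably irreducible invariants of rank $r$ and type $(n,d,m)$.
\end{proposition}
\begin{proof}
Choose $D>nr^2$ with $D\equiv-n\pmod r$. Choose a cyclic isogeny $\varphi:B\to\Pic^0T$ of degree $D$ between curves without complex multiplication. It generates $\Hom(B,\Pic^0T)$, and in suitable bases it is $\operatorname{diag}(1,D)\in H^1(B)\otimes H^1(T)$. Let $X$ have Chern class $dh$ with $h=(m,1)$, and let $c_1$ lift $\varphi$. Then $c_1(h)=(m,D)$, so $\gcd(r,c_1(h))=m$. The equation $n=rc_2+(r-1)D$ has an integer solution $c_2$.

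Suppose there is a saturated subsheaf of rank $0<j<r$ and first Chern class $c_1'$. Both it and the quotient have non-negative discriminant, which gives
$$n\geq-\frac{(jc_1-rc_1')^2}{2j(r-j)}\geq\frac D{r^2}>n,$$
a contradiction.
\end{proof}

\subsection{Lattices of Polarized Abelian Surfaces}
Let $A=V/\Lambda$ be an abelian surface with a primitive polarization $\ell$, where $\ell^2=2n$. We regard $\ell$ as an alternating form with $\ell(v,iv)>0$. We also regard it as the $\C$-linear isomorphism $v\mapsto\ell(v,\cdot)$ from $V$ to $H^1(A,\R)=H^1(A,\mc O)$. A superscript $\circ$ denotes the annihilator in $\Lambda^*$. Put
$$\LL=\{\beta\in H^2(A,\Z):\beta\cdot\ell=0\},\qquad q(\beta)=\beta^2/2.$$
This lattice has signature $(2,3)$ and contains two orthogonal hyperbolic planes.

Let $h\in\Lambda$ be primitive, with $\ell(h,\Lambda)=m\Z$, and let $h^\perp\subset\Lambda$ be its $\ell$-orthogonal. The Poincar\'e duals of the classes $h\wedge u$, for $u\in h^\perp$, form a primitive sublattice $I\subset\LL$ of rank two. We also view its elements as the linear forms $\beta\mapsto\beta(h,u)$ on $\LL$.

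\begin{lemma}\label{lattice}
We have $n=mk$ with $k\in\Z$, and:
\begin{enumerate}[i.]
\item $(\Lambda,\ell,h)$ is determined up to isomorphism by $n$ and $m$;
\item the torsion of $\LL^*/I$ is cyclic of order $\gcd(m,k)$, so $I$ contains a primitive element of $\LL^*$;
\item $\psi\mapsto h\wedge k\ell^{-1}\psi$ maps $h^\circ$ onto $I$, with kernel generated by $\ell(h)/m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is known \cite{FS}, but we need the normal form. Choose $w$ with $\ell(h,w)=m$ and a basis $h,u_1,u_2$ of $h^\perp$ with $k:=\ell(u_1,u_2)>0$. The Pfaffian of $\ell$ is $mk=n$. Put $a_i=\ell(u_i,w)$. Since $\ell$ is primitive, $\gcd(a_1,a_2,m,k)=1$. Adding multiples of $h$ to the $u_i$, and multiples of the $u_i$ to $w$, changes $(a_1,a_2)$ by any element of $m\Z^2+k\Z^2$. So we can make this vector primitive, and then equal to $(1,0)$. Now
$$\ell=m\,h^*\wedge w^*+k\,u_1^*\wedge u_2^*+u_1^*\wedge w^*,$$
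which proves (i). The group $\LL^*$ is the quotient of $\bigwedge^2\Lambda$ by $m\,u_1\wedge u_2+k\,h\wedge w\pm h\wedge u_2$, which gives (ii). For (iii), the restriction $h^\circ\to(h^\perp/h)^*$ is onto with the stated kernel, and $\ell$ is $k$ times a unimodular form on $h^\perp/h$.
\end{proof}

\section{Spectral Curves}\label{Spectral}
\subsection{The Spectral Sheaf}
Identify $\Pic^0T$ with $T$, and put $A=B\times T$. Cover $B$ by a disc $U_0$ and the complement $U_1$ of its centre. The bundle $X$ is trivial over each $U_i$, and its transition function $g:U_0\cap U_1\to T$ has winding class $\pm dh$. Over each $U_i$ the Poincar\'e bundle defines the relative Fourier--Mukai equivalence $\Phi$, which exchanges translations and tensor products by line bundles of degree zero \cite{Muk}.

The transforms $\Phi^j(E)$ of a sheaf on $X$ are therefore \emph{twisted sheaves}. These are pairs of sheaves $G_i$ on $U_i\times T$ with an isomorphism $G_1\cong G_0\otimes L_g$ on the overlap, where $L_g$ is the pullback of the Poincar\'e bundle by $\pm g$. The bundle $L_g$ defines a gerbe $\alpha\in H^2(A,\mc O^*)$. Its class $H\in H^3(A,\Z)$ is the Mayer--Vietoris boundary of $c_1(L_g)$. After changing the sign of $h$ if necessary,
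\begin{equation}\label{H}
H\text{ is Poincar\'e dual to }dh\in H_1(T,\Z)\subset H_1(A,\Z).
\end{equation}

Call a twisted sheaf \emph{vertical} if its support lies in finitely many fibres of $A\to B$. As $L_g$ has degree zero on the fibres, vertical sheaves have a well-defined Euler characteristic.

\begin{proposition}\label{FM}
The assignment $E\mapsto G=\Phi^1(E)$ is a bijection between isomorphism classes of torsion-free sheaves on $X$ and of coherent twisted sheaves satisfying
\begin{equation}\tag{V}
\text{vertical subsheaves have }\chi\leq0,\quad\text{and non-zero vertical quotients have }\chi>0.
\end{equation}
If $E$ has invariants $(r,c_1,c_2)$, then $G$ is pure of dimension one, and its Fitting support $C$ has class
\begin{equation}\label{class}
\ell=r[B\times0]\pm c_1-\ch_2(E)[0\times T].
\end{equation}
In particular $\ell^2=2n$ and $\ell(h,\Lambda)=m\Z$.
\end{proposition}
\begin{proof}
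The determinant of a twisted sheaf of rank $j$ trivializes $\alpha^j$. By \eqref{H}, all coherent twisted sheaves therefore have rank zero. If $E$ is torsion-free, then so is the direct image $\Phi^0(E)$, and hence $\Phi^0(E)=0$.

Let $S$ range over the stable bundles on fibres and the structure sheaves of points. The functor $\Phi^1$ maps those with $\chi\leq0$ bijectively to those with $\chi>0$, and $\Phi^0$ does the reverse. By the Harder--Narasimhan and Jordan--H\"older filtrations, (V) says that $\Hom(S,G)=0$ when $\chi(S)>0$ and $\Hom(G,S)=0$ when $\chi(S)\leq0$. Locally over $B$, the complex $E=\Phi^{-1}(G[-1])$ lies in degrees $0$ and $1$, and these conditions become
$$\Hom(S,E)=0\ \text{ if }\chi(S)\leq0,\qquad \Hom(E,S[-1])=0\ \text{ if }\chi(S)>0.$$
Testing on points shows that the second holds exactly when $E$ is a sheaf. The first then holds exactly when $E$ is torsion-free, since a non-zero torsion sheaf receives a non-zero map from a negative line bundle on some fibre. This proves the bijection, and (V) implies purity.

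Since $E$ is flat over $B$, base change gives
\begin{equation}\label{restrict}
\mc O(C)|_{b\times T}\cong\mc O\big((r-1)[0]+[y_b]\big),
\end{equation}
where $y_b$ is the point corresponding to $\det E^{-1}|_{T_b}$. This determines the first two K\"unneth components of $\ell$. The restriction of $\mc O(C)$ to $B\times0$ is $(\det R\pi_*E)^{-1}$, of degree $-\chi(E)=-\ch_2(E)$.
\end{proof}

\begin{lemma}\label{curves}
For stably irreducible invariants, $\ell$ is a primitive polarization. Every curve of class $\ell$ has exactly one non-vertical component, and this component has multiplicity one.
\end{lemma}
\begin{proof}
The class $\ell$ is ample, since $\ell^2>0$ and $\ell\cdot[T]=r>0$. Suppose $\ell=\ell_1+\ell_2$ with $\ell_i$ effective and $\ell_i\cdot[T]>0$. Each $\ell_i$ corresponds by \eqref{class} to invariants on $X$. Since $\ell_i^2\geq0$, these are realized by a torsion-free sheaf $E_i$. Then $E_1\oplus E_2$ contradicts stable irreducibility. This proves both assertions, because ample classes on $A$ are effective.
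\end{proof}

\subsection{Moduli of Twisted Spectral Sheaves}
We now consider arbitrary triples $(A,\ell,\alpha)$, where $\ell$ is a primitive polarization of square $2n$ and the class of the gerbe $\alpha$ is Poincar\'e dual to $dh$ for a primitive $h\in\Lambda$.

\begin{definition}
A triple is \emph{general} if all curves of class $\ell$ are integral. An \emph{admissible family} is a polarized family $\mc A\to S$ over a disc or over $\C$, with a gerbe on $\mc A$, whose members are general triples with at most one exception. The exception, called the \emph{special member}, is identified with the triple of stably irreducible invariants on a Kodaira surface.
\end{definition}

Fix an admissible family. Let $\mc P$ be the relative space of curves of class $\ell$, which is a $\PP^{n-1}$-bundle over $\Pic^\ell(\mc A/S)$. Let $p:\mc C\to\mc P$ be the universal curve. Let $\mc J$ be the relative moduli space of untwisted $\ell$-stable sheaves with Mukai vector $(0,\ell,1)$, and let $f_0:\mc J\to\mc P$ be the Fitting support map. Since $\chi=1$, both stability and semistability mean that every proper subsheaf has $\chi\leq0$. The space $\mc J$ is smooth and projective over $S$ \cite[Section 5]{Yos}. Using translations, we see that $\mc J\to\Pic^\ell(\mc A/S)$ is a submersion.

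Call a twisted line bundle on a curve $C\in\mc P$ \emph{balanced} if it has degree zero on every vertical component. This is a condition only on the special member. Let $\mc N$ be the set of twisted sheaves $G\otimes\mc T$, where $G\in\mc J$ and $\mc T$ is a balanced twisted line bundle on $f_0(G)$.

\begin{proposition}\label{twist}
The set $\mc N$ is a complex manifold, with holomorphic maps
$$\mc N\xrightarrow{\ f\ }\widetilde{\mc P}\longrightarrow\mc Q\longrightarrow S,$$
where $\mc Q$ is a $\Z$-cover of $\Pic^\ell(\mc A/S)$ and $\widetilde{\mc P}$ is the induced cover of $\mc P$. Moreover:
\begin{enumerate}[i.]
\item Locally on $\widetilde{\mc P}$, the map $f$ is isomorphic to $f_0$. The transition maps are tensor products by line bundles of multidegree zero.
\item Each $\mc Q_s$ has $d$ components, all isomorphic to $H^1(A,\R)/h^\circ$. The map $\mc N\to\mc Q$ is a proper submersion with connected fibres. Hence $\mc N\to S$ is a $C^\infty$ fibre bundle.
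\item Over the special member, the moduli space $N$ is a connected component of the fibre of $\mc N$.
\end{enumerate}
\end{proposition}
\begin{proof}
Since $p$ has one-dimensional fibres, $R^2p_*\mc O^*=0$ and $R^1p_*\mc O^*\to R^2p_*\Z$ is onto. So each curve $C$ has a neighbourhood $U$ over which $\mc C$ carries a twisted line bundle $\mc T$ that is balanced on $C$. It also carries a line bundle $\mc D$ of total degree one which has degree zero on the vertical components of $C$. The pairs consisting of a curve on the special member and one of its vertical components form a compact space, on which these degrees are locally constant where defined. After shrinking $U$, the two conditions therefore hold for all curves in $U$.

Every balanced bundle on a curve in $U$ differs from exactly one $\mc T\otimes\mc D^j$ by a bundle of multidegree zero. The integer $j$ defines the cover $\widetilde{\mc P}$, which descends to $\Pic^\ell$ because $\PP^{n-1}$ is simply connected. Tensoring by bundles of multidegree zero preserves Fitting supports and the Euler characteristics of all subsheaves, so it acts holomorphically on $f_0^{-1}(U)$. Tensoring by $\mc D$ raises $\chi$ by one. Hence the maps $(G,j)\mapsto G\otimes\mc T\otimes\mc D^j$ are compatible charts on $\mc N$. This proves (i).

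The monodromy of the degree of twisted line bundles along a loop of curves is the integral of $H$ over the $3$-cycle which the curves sweep out. Translating $C$ along $a\in\Lambda$ gives the loop $\pm\ell(a)$ in $\Pic^\ell$, and the integral is $\pm d\,\ell(a,h)$. So the monodromy on $\pi_1(\Pic^\ell)=\Lambda^*$ is $\psi\mapsto\pm d\,\psi(h)$, which describes $\mc Q_s$. The map $\mc N\to\mc Q$ is a proper submersion by (i). Connectedness of its fibres can be checked on a general member, where the fibres of $f$ are compactified Jacobians of integral curves. These are integral \cite{AIK}.

On the special member, Lemma \ref{curves} shows that for any subsheaf of a sheaf of class $\ell$, either the subsheaf or the quotient is vertical. For an untwisted sheaf with $\chi=1$, stability is therefore equivalent to (V). Any pure twisted sheaf of class $\ell$ can be untwisted by a balanced bundle so that $\chi=1$, and this does not affect (V). By Proposition \ref{FM}, the fibre of $\mc N$ is in bijection with the disjoint union of the spaces $\mc M_{r,c_1',c_2}(X)$ with $c_1'-c_1$ torsion. The bijection is holomorphic, since $\Phi^{-1}$ carries the local universal sheaves to flat families, and so it is biholomorphic. There are $d$ such spaces and all are non-empty, so they are the $d$ components.
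\end{proof}

\subsection{Vector Fields}
Represent $\alpha$ by a \v Cech cocycle, and write $\check\delta$ for the \v Cech differential. Let $\mf g$ be the space of pairs $(v,a)$, where $v\in\C h\subset V$ and $a$ is a holomorphic $1$-cochain, taken modulo coboundaries, with $\check\delta a=\partial_v\log\alpha$. These are the first-order automorphisms of $(A,\alpha)$ which cover translations in the direction of $h$.

\begin{lemma}\label{fields}
In an admissible family the spaces $\mf g$ form a holomorphic vector bundle, with
$$0\to H^1(A,\mc O)\to\mf g\to\C h\to0.$$
It acts on $\mc N$ by complete commuting holomorphic vector fields. On the special member, tensoring sheaves on $X$ by $\Pic^0(X)$ is the action of a plane $\mf u_X=H^1(X,\mc O)\subset\mf g$, which meets $H^1(A,\mc O)$ in $H^1(B,\mc O)$.
\end{lemma}
\begin{proof}
On each member, the class of $\partial_h\log\alpha$ in $H^2(A,\mc O)$ is a multiple of the $(0,2)$-part of the contraction $h\lrcorner H$. This contraction is zero because $H$ is dual to a multiple of $h$. Since $S$ is Stein, the class vanishes in $H^2(\mc A,\mc O)$. So $h$ lifts to a section of $\mf g$, which gives the exact sequence.

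Applying a first-order automorphism to a local universal sheaf gives a first-order deformation of it. After untwisting by a local balanced bundle, this is a vector field on a chart of $\mc N$. The subspace $H^1(A,\mc O)$ acts by tensoring with $\Pic^0(A)$. The fields commute, since translations act trivially on $\Pic^0(A)$. They are complete, since they cover constant fields on $\mc Q$ and $\mc N\to\mc Q$ is proper.

An element of $\Pic^0(X)$ restricts on both $U_i\times T$ to the pullback of one bundle $y\in\Pic^0T$. Under $\Phi$, tensoring with it becomes translation by $\pm y$, together with an isomorphism between $L_g$ and its translate. This is an automorphism of $(A,\alpha)$. Since $\C h$ is the tangent line of $T$, and $\Phi$ commutes with tensoring by bundles from $B$, the last statement follows.
\end{proof}

\section{Deformations of the Moduli Spaces}\label{Deform}
\subsection{Changing the Rank}
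\begin{proposition}\label{chain}
Two moduli spaces $N$ and $N'$ of the same type are joined by a chain of components of admissible families, along which $(\Lambda,\ell,h)$ is constant. The chain can be made to pass through any given polarized surface $A_*$ with $NS(A_*)=\Z\ell$.
\end{proposition}
\begin{proof}
By Lemma \ref{lattice}, we may identify the data $(\Lambda,\ell,h)$ of the two special triples. Their surfaces, and $A_*$, are then points $s,s',s_*$ of the Siegel space of $(\Lambda,\ell)$, a convex domain in $\C^3$. The surfaces containing a non-integral curve of class $\ell$ form a closed analytic subset which misses $s_*$. It meets the complex line through $s$ and $s_*$ in a discrete set. So this line contains a domain $S$, biholomorphic to a disc, which contains $s$ and $s_*$ and in which no point other than $s$ belongs to that subset.

Let $\mc A\to S$ be the corresponding family. We have $H^3(\mc A,\mc O)=0$, and $H^2(\mc A,\mc O)\to H^2(A_s,\mc O)$ is onto. By the exponential sequence, $\alpha$ extends to $\mc A$. This gives an admissible family, and we do the same for $s'$.

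We obtain two gerbes on $A_*$ with the same class $H$. They are $\alpha_*$ and $\alpha_*e^{\eta}$ for some $\eta\in H^2(A_*,\mc O)$, so they are joined by the admissible family $\alpha_*e^{t\eta}$, $t\in\C$.

It remains to pass between the $d$ components. Choose an integral \v Cech cocycle $\beta$ with $\beta\cdot\ell=1$. The family $\alpha_*e^{2\pi it\beta}$ has the same cocycle at $t=0$ and $t=1$. On a curve $C$ write $\beta=\check\delta b$ with $b$ holomorphic. Multiplying the transition functions of a twisted line bundle by $e^{2\pi itb}$ transports it along the family. At $t=1$ it has been tensored by a line bundle of degree $\pm1$. So this family permutes the $d$ components cyclically.
\end{proof}

\subsection{Fixing the Determinant}
Fix $N$ and $M$ on a Kodaira surface $X$. Let $F=H_1(T,\Z)\subset\Lambda$, with a basis $h,e$ such that $\ell(h,e)=r$. The determinant is a fibre bundle with fibre $M$, and it induces
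$$\kappa:\pi_1(N)\longrightarrow\pi_1(\Pic^0X)=H^1(X,\Z).$$
We identify the subgroup $H^1(B,\Z)=\pi_1(\Pic^0B)$ with $H_1(B,\Z)=\Lambda/F$. We write $Q$ for the component of $\mc Q_s$ below $N$, so that $\pi_1(Q)=h^\circ$.

\begin{lemma}\label{kappa}
The map $\kappa$ is onto, so $M$ is connected. Up to signs:
\begin{enumerate}[i.]
\item modulo $\Lambda/F$, it is the map $\pi_1(N)\to h^\circ$ followed by $\psi\mapsto\psi(e)$;
\item on the loop of the $\Pic^0(A)$-action defined by $\xi\in\Lambda^*$, its value is $n\ell^{-1}\xi\in\Lambda/F$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from \eqref{restrict}. Let $G$ have reduced support $C$, and let $D$ be a divisor of multidegree zero supported in the smooth part of $C$. The inverse transform of a point is a line bundle on a fibre. So replacing $G$ by $G(D)$ multiplies $\det E$ by $\pi^*\mc O_B(\mathrm{pr}_*D)$. The map $\Pic^0A\to\Pic^0C\to A$, given by restricting and summing, acts on lattices as cap product with $[C]$. This is $\pm n\ell^{-1}$, which proves (ii).

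Surjectivity is clear for $r=1$. For $r>1$, Lemma \ref{curves} shows that $\ell$ is not a product polarization, so a general $C$ is smooth \cite[Section 10.1]{BL}. By the Lefschetz theorem $\pi_1(\Pic^0C)$ maps onto $\Lambda$. Hence the image of $\kappa$ contains $\Lambda/F$, and (i) finishes the proof.
\end{proof}

We transport $F$ and $\kappa$ along a chain of admissible families. Properties (i) and (ii) are topological, so they persist. On each family of the chain, $\kappa$ defines a connected $\Z^3$-cover $\widehat{\mc N}$ of the relevant component of $\mc N$, and the action of $\mf g$ lifts to it.

\begin{definition}
A plane $\mf u\subset\mf g_s$ is \emph{positive} if it is the kernel of a $\C$-linear form $\lambda$ with $\lambda(\ell(h))=1$ and $\operatorname{Im}\lambda(\ell(e))>0$.
\end{definition}

\begin{proposition}\label{quotient}
The pairs $(s,\mf u)$ with $\mf u$ positive form a connected complex manifold $S^+$ which maps onto $S$. The quotients $\widehat{\mc N}_s/\mf u$ form a smooth proper holomorphic family over $S^+$. If a member of the chain is special, with Kodaira surface $X'$, then $\mf u_{X'}$ is positive.
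\end{proposition}
\begin{proof}
For fixed $s$, the allowed forms $\lambda$ form an open convex subset of an affine plane. Suppose that $v\mapsto\lambda(\ell(v))h$ is the $\ell$-orthogonal projection of $V$ onto $\C h$, and that it sends $e$ to $zh$. Then $\ell(h,zh)=\ell(h,e)=r>0$, so $\operatorname{Im}z>0$. Thus the convex set is non-empty, which proves the first assertion. At a special member with fibre $T'$, the line $H^1(B',\mc O)$ is the image under $\ell$ of the orthogonal complement of $\operatorname{Lie}T'=\C h$. So $\mf u_{X'}$ is defined by a form of the kind just considered.

We construct a smooth map
$$\mu=(\mu_1,\mu_2):\widehat{\mc N}\longrightarrow F^*_\R\times(\Lambda/F)_\R.$$
Choose a section of the component of $\mc Q$ as origin. By Lemma \ref{kappa}(i), the map to $H^1(A,\R)/h^\circ$ lifts to $H^1(A,\R)/F^\circ$, and restriction to $F$ gives $\mu_1$. Next compose $\kappa$ with a retraction onto $\Lambda/F$. Represent the resulting class by a closed $1$-form invariant under the compact torus $H^1(A,\R)/\Lambda^*$, and let $\mu_2$ be a primitive of its pullback.

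The deck group $\Z^3$ acts on the target of $\mu$ as a lattice of translations in the three coordinates $\mu_1(e),\mu_2$. The fourth coordinate $\mu_1(h)$ descends to a function on our component of $\mc N$ which is proper over $S$. Hence $\mu$ is proper over $S$.

The flow of $\ell(v)\in H^1(A,\mc O)$ fixes $\mu_1$, and by Lemma \ref{kappa}(ii) it translates $\mu_2$ by $\pm nv$ modulo $F_\R$. If $\mf u$ is positive, then $\mf u_1=\mf u\cap H^1(A,\mc O)$ is a real complement of $\ell(F_\R)$. So $\mf u_1$ acts simply transitively on the values of $\mu_2$. An element of $\mf g$ above $v\in\C h$ translates $\mu_1$ by $\pm\ell(v,\cdot)|_F$. Since $\ell(h,h)=0$, $\ell(h,e)\neq0$ and $\ell(ih,h)\neq0$, the group $\mf u/\mf u_1=\C h$ acts simply transitively on the values of $\mu_1$.

It follows that $\mu_s^{-1}(0)$ is a compact manifold and that the action map $\mf u\times\mu_s^{-1}(0)\to\widehat{\mc N}_s$ is a diffeomorphism, depending smoothly on $(s,\mf u)$. The holomorphic action over $S^+$ is therefore free and proper, and its quotient is smooth and proper over $S^+$.
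\end{proof}

\begin{proof}[Proof of Theorem \ref{compact}(i) and (ii)]
At the start of the chain, $\widehat N\cong M\times H^1(X,\mc O)$ by tensor product, so $\widehat N/\mf u_X=M$. Let the chain end at $N'$ on $X'$, and let $\widehat N'$ be the cover defined there by the transported $\kappa$. By Proposition \ref{quotient}, $M$ is deformation equivalent to $\widehat N'/\mf u_{X'}$.

The tensor product $M'\times\Pic^0(X')\to N'$ is a finite \'etale cover. Let $W$ be a component of its pullback to $\widehat N'$. Then $W/\mf u_{X'}$ is a finite \'etale cover of $\widehat N'/\mf u_{X'}$. Its projection to $M'$ is a local biholomorphism between compact manifolds, so it is a finite \'etale cover too. Finite covers can be transported along the deformation, and (ii) follows.

If $m=1$ we can take $N'=\Pic^0(X)\times X^{[n]}$, with $X'=X$. Then $\widehat N'/\mf u_{X'}$ is a Galois cover of $X^{[n]}$, and its group is the cokernel of $\kappa$ on $\pi_1(\Pic^0X')$. We compute the determinant of this map.

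Let $F'\subset\Lambda$ be the lattice of the fibre at the end of the chain. By Lemma \ref{kappa}(ii), $\kappa$ maps $H^1(B',\Z)=F'^\circ$ to $\Lambda/F=(F^\circ)^*$ through the pairing $\psi(n\ell^{-1}\xi)$. As $m=1$, this pairing is unimodular on $h^\circ/\Z\ell(h)$. The images of $F'^\circ$ and $F^\circ$ in that group have indices $1$ and $r$, so this block has determinant $\pm r$. The remaining generator of $\pi_1(\Pic^0X')$ translates spectral curves by $\pm h$. By Lemma \ref{kappa}(i) it contributes $\pm\ell(h,e)=\pm r$. The degree is therefore $r^2$.
\end{proof}

\section{Applications}\label{Applications}
\subsection{The Topology of the Moduli Spaces}
Assume $n\geq2$, and fix a surface $A$ with $NS(A)=\Z\ell$. By Proposition \ref{chain}, every moduli space with this $n$ is diffeomorphic to a component $f:N\to\widetilde P$ of a twist of one and the same map $f_0:J\to P$ on $A$. Let $\PP\cong\PP^{n-1}$ be a linear system in $P$, lifted to $\widetilde P$. Subscripts denote restriction, so $N_\PP$ is the fibre of $N$ over the aspherical space $Q$. The universal curve $\mc C_\PP$ is a $\PP^{n-2}$-bundle over $A$ if $n\geq3$, and is the blow-up of $A$ at four points if $n=2$ \cite[Section 10.1]{BL}. Let $\zeta\in H^2(P,\Z)$ be the class of the curves through a given point. It restricts to the hyperplane class of $\PP$.

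We need the following results of Yoshioka \cite[Theorems 0.1, 0.2 and Section 4]{Yos}. The Albanese map of $J$ is $(\det,\mf a):J\to\Pic^\ell(A)\times A$, where $\mf a(G(D))=\mf a(G)+\operatorname{sum}(D)$ for $D$ of degree zero. Its fibre $K$ is an irreducible holomorphic symplectic manifold of dimension $2n-2$. Translation and tensor product give a finite \'etale cover $K\times A\times\Pic^0A\to J$. For $n\geq3$, the Mukai map $\theta:(0,\ell,1)^\perp\to H^2(J,\Z)$ restricts to an isometry onto $H^2(K,\Z)$, which has rank $7$.

Put $\Gamma=R^1p_*\Z$. The pullback to $\mc C$ of a class $\psi\in H^1(A,\Z)$ has a Leray component $[\psi]\in H^0(P,\Gamma)$. Likewise $\beta\in\LL$ gives $[\beta]\in H^1(P,\Gamma)$. On the cover $\widetilde P$, where $p_*H=0$, the class $H$ gives $[H]\in H^2(\widetilde P,\Gamma)$. For the next lemma compare \cite{Aba}.

\begin{lemma}\label{leray}
The sheaves $R^jf_*\Z$, with their products, are the pullbacks of the $R^jf_{0*}\Z$, and $R^1f_*\Z=\Gamma$. With real coefficients, the Leray differentials $d_2$ of $f$ and $f_0$ differ, up to sign, by contraction with $[H]$. In particular, the differences are $\pm d\,\psi(h)\zeta$ on $[\psi]$, zero on $[\beta]$, and $\pm[H]$ on the principal polarization $\Theta$ of the fibres.
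\end{lemma}
\begin{proof}
The transition maps are $g_{ij}=\exp(a_{ij})$, where the $a_{ij}$ are sections of $R^1p_*\mc O$. These act as commuting vector fields tangent to the fibres, so the $g_{ij}$ act trivially on the direct images.

Both $p$ and $f_0$ have smooth total spaces, integral fibres and local sections. A class in $H^1$ of a smooth fibre which is invariant under local monodromy extends uniquely off the discriminant to a class vanishing on a local section. Its residues vanish, as one sees on that section, so it extends across the discriminant. Thus both sheaves $R^1$ are the direct image of the same local system.

The cocycle $\tau=\check\delta a$ has values in $\Gamma$. It represents $\pm[H]$, since both arise from $\alpha$ through the exponential sequence. Integration along the flows gives operators $\sigma_{ij}$ on forms with $g_{ij}^*=1+\mathrm d\sigma_{ij}+\sigma_{ij}\mathrm d$. Let $w$ be a \v Cech cochain of closed forms whose untwisted coboundary is $\mathrm d\eta$. Its twisted coboundary is $\mathrm d(\eta+\sigma_{01}w_{1\cdots})$. Modulo exact forms, the twisted coboundary of $\eta+\sigma_{01}w_{1\cdots}$ is
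$$\check\delta\eta+(\sigma_{01}+g_{01}^*\sigma_{12}-\sigma_{02})\,w_{2\cdots}.$$
The first term is the untwisted $d_2$. The operator in brackets integrates along the loop $\tau_{012}$, so it acts on cohomology by contraction.

On $R^1$, contraction is the intersection pairing of the curves. So the differences on $[\psi]$ and $[\beta]$ are $\pm p_*(H\cup\psi)=\pm d\,\psi(h)\zeta$ and $\pm p_*(H\cup\beta)=0$. Contraction with $\Theta$ is the identification $\Gamma=R^1f_*\Z$.
\end{proof}

The untwisted $d_2[\beta]$ is rationally zero, because $J$ is projective and so $f_0^*$ is injective. Since $H^3(\widetilde P,\Z)$ is torsion-free, we can choose classes $\tilde\beta\in H^2(N,\Z)$, linear in $\beta\in\LL$, which lie in the first step of the Leray filtration and have component $[\beta]$. We choose $\beta^0\in H^2(J,\Z)$ in the same way.

\begin{proposition}\label{low}
\begin{enumerate}[i.]
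\item The group $\pi_1(N)$ is abelian, and there is an exact sequence
$$0\to\Lambda/\Z dh\to\pi_1(N)\to h^\circ\to0.$$
\item The classes $\tilde\beta$ embed $\LL$ as a direct summand of $\Hom(\pi_2(N),\Z)$.
\item If $n\geq3$, then for every finite cover $N'$ of $N$ the image of $H^2(N',\Z)$ in $\Hom(\pi_2(N),\Z)$ is $\LL$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose a general pencil in $\PP$ with a base point $x_0$. Remove a smooth member to get an affine line $U$. The twist is trivial over $U$, since $H^1(U,R^1p_*\mc O)=H^2(U,\Gamma)=0$. So there is an Abel map
$$a:\mc C_U\to J_U\cong N_U,\qquad(C,x)\mapsto\mc I_x\otimes\mc O_C((n+2)x_0).$$
The surface $\mc C_U$ is a blow-up of $A$ with one fibre removed, and that fibre meets an exceptional curve exactly once. Hence $\pi_1(\mc C_U)=\Lambda$, and $H_2(\mc C_U,\Z)\to H_2(A,\Z)$ is onto.

(i) The local maps $\mf a$ glue to a map from $N$ to a principal $A$-bundle $Y\to\widetilde P$. The Chern class of $Y$ is the image of $\tau$, namely $\pm\zeta\otimes dh$. For a smooth curve $C$ consider
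$$H_1(C,\Z)=\pi_1(f^{-1}(C))\longrightarrow\pi_1(N_\PP)\longrightarrow\pi_1(Y_\PP)=\Lambda/\Z dh.$$
The first map is onto, because local sections lift meridians of the discriminant to contractible loops. It kills the kernel of $H_1(C,\Z)\to\Lambda$, by the Abel map.

Over the pencil, $N$ is glued from $J_U$ and a neighbourhood of the missing fibre by a loop $\gamma\in H_1(C,\Z)$, which maps to $\pm dh$ in $\Lambda$. The point $x_0$ gives a section of $J$ over the pencil. Its restrictions to the two pieces are discs in $N$ whose boundaries differ by $\gamma$, so $\gamma$ is killed as well. Thus $\pi_1(N_\PP)=\pi_1(Y_\PP)$, and hence $\pi_1(N)=\pi_1(Y)$.

Topologically, $Y$ is the product of a $3$-torus with the circle bundle of class $d\zeta$. That bundle is covered by the circle bundle of class $\zeta$, which is an $S^{2n-1}$-bundle over $Q$ and has fundamental group $h^\circ$. So the central extension $\pi_1(Y)$ of $h^\circ$ splits.

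(ii) We have $a^*\tilde\beta=\pm\beta$, since the Leray components agree and $H^2(U)=0$. Let $z\in H_2(\mc C_U,\Z)$. The group $H_2(f^{-1}(C))$ maps onto $H_2(\pi_1(N_\PP))=\bigwedge^2\pi_1(N_\PP)$. So we can subtract from $a_*z$ a cycle in a fibre to obtain a class which is spherical, by Hopf's theorem. The value of $\tilde\beta$ on this class is $\pm\beta(z)$. Every integral linear form on $\LL$ arises in this way, which proves (ii).

(iii) By (i), (ii) and Hopf's theorem, it suffices to show that finite covers of $N_\PP$ have $b_2\leq3+5$.

We first treat $N_\PP$ itself. By the decomposition theorem \cite{BBD}, $Rf_{0*}\Q$ is the sum of its shifted cohomology sheaves over an open set $\PP'\subset\PP$ whose complement has codimension at least two. As the fibres are equidimensional, restriction to $\PP'$ does not change $H^2$ of the total spaces. Over $\PP'$, the terms $E_2^{2,0}$, $E_2^{1,1}$ and $E_2^{0,2}$ contain
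$$\Q\zeta,\qquad\LL_\Q,\qquad\textstyle\bigwedge^2H^1(A,\Q)\oplus\Q\Theta,$$
of dimensions $1$, $5$ and $7$. Since $J_\PP$ is covered by $K\times\Pic^0A$, it has $b_2\leq13$, so these inclusions are equalities.

For $N_\PP$, Lemma \ref{leray} shows that $\zeta$ is killed and that
$$d_2(\omega+t\Theta)=\pm d\,\zeta\,[h\lrcorner\omega]\pm t[H].$$
Now $H^2(\PP,\Gamma_\Q)=H^3(\mc C_\PP,\Q)=H^3(A,\Q)\oplus\zeta H^1(A,\Q)$. This group injects into $H^2(\PP',\Gamma_\Q)$, because $\Gamma_\Q[-1]$ is a summand of $Rp_*\Q$ and removing a subset of codimension two is injective on $H^3$. So the kernel of $d_2$ on $E_2^{0,2}$ is $\bigwedge^2h^\circ_\Q$, and $b_2(N_\PP)\leq8$.

It remains to show that $H^2(N_\PP,\chi)=0$ for each character $\chi$ of $\Lambda/\Z dh$ of finite order $j>1$. On smooth fibres $\chi$ has no cohomology. A non-zero class would therefore be supported on a divisor above the discriminant, and $\chi$ would be trivial on the smooth part of that divisor. So $\chi$ would be trivial on $\pi_1(\Pic^0C)$ for the general curve $C$ of a divisor in $\PP$. The normalization of such a curve lifts to the cover of $A$ of degree $j$ defined by $\chi$, and its image there has self-intersection $2n/j$. Hence $j\mid n$, and such curves form a translation-invariant family of dimension at most $n/j+1$. Since $\dim P=n+1$, the codimension is at least $n-n/j\geq2$, a contradiction.
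\end{proof}

\subsection{Intersection Numbers}
Put $\rho(\beta)=\int_K(\beta^0)^{2n-2}$. This polynomial on $\LL$ does not involve the gerbe.

\begin{lemma}\label{rho}
The polynomial $\rho$ is non-zero. For $n\geq3$ it is a multiple of $q^{n-1}$.
\end{lemma}
\begin{proof}
The spheres of Proposition \ref{low}(ii) can also be constructed in $J$, and $\pi_2(J)=\pi_2(K)$. So the classes $\beta^0|_K$ span a space of dimension $5$. The Beauville--Bogomolov form has three positive directions, so it does not vanish on this space. The Fujiki relation gives $\rho\neq0$.

Let $n\geq3$. The class $\theta(0,\beta,0)$ is, up to sign, the slant product of $\ch_2$ of the universal sheaf with the Poincar\'e dual of $\beta$. It vanishes on smooth fibres because $\beta|_C=0$. Its pullback by $a$ is $\pm\beta$, because $\ch_2$ of the Abel family is minus the class of the graph of $\mc C_U\to A$ plus a class from $A\times U$. These classes and $\theta(0,0,1)=\pm\zeta$ span a hyperplane of $H^2(K,\Q)$. An ample class does not vanish on the fibres of $K\to\PP$, so this hyperplane contains $\beta^0|_K$. Evaluating on the spheres, on which $\zeta$ vanishes, gives $\beta^0|_K=\theta(0,\pm\beta,c)$ for some $c$. This class has square $\beta^2$.
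\end{proof}

The space $Q$ retracts onto the $3$-torus $h^\circ_\R/h^\circ$, which embeds in $\Pic^\ell(A)$. Let $N^c$, $J^c$ and $P^c$ be the preimages of this torus. Then $N^c$ is a closed orientable manifold of real dimension $4n+3$, homotopy equivalent to $N$. By Proposition \ref{low}, the group $H^1(N,\Z)$ has rank $6$. It contains $H^1(Q,\Z)=\Lambda/\Z h$, and restriction to a fibre of $f$ identifies the quotient with $h^\circ$.

\begin{proposition}\label{numbers}
\begin{enumerate}[i.]
\item The polynomials $\beta\mapsto\int_{N^c}\xi\,\tilde\beta^{2n-1}$, for $\xi\in\bigwedge^5H^1(N,\Z)$, form the group $\frac{2n-1}{k}\,\rho\cdot I$.
\item For $\omega\in\bigwedge^2H^1(M,\Z)$ we have
\begin{equation}\label{fujiki}
\int_M(\tilde\beta+\omega)^{2n}=\pm2(2n-1)\,\rho(\beta)\Big(\frac{r^2}{n}q(\beta)+\beta(h,e)^2+m\,\iota_\omega(\beta)\Big),
\end{equation}
where $\omega\mapsto\iota_\omega$ is a homomorphism to $I$ with cyclic cokernel of order $r/m$.
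\end{enumerate}
\end{proposition}
\begin{proof}
The top cohomology of both $N^c$ and $J^c$ is $H^{2n+1}(P^c,R^{2n+2}f_{0*}\Z)$. The Leray spectral sequence is multiplicative. So a top-degree product whose factors have total filtration $2n+1$ can be computed from their Leray components, and it has the same value on $N^c$ and $J^c$. A product of larger total filtration is zero. The classes $\tilde\beta$ and the classes from $H^1(Q)$ have filtration one.

On $K\times A\times\Pic^0A$, the class $\beta^0$ becomes $\beta^0|_K+\omega_\beta$. We view $\omega_\beta$ as a rational $2$-form on the lattice $\Lambda^*\oplus\Lambda$ of the Albanese variety. It vanishes on $\Lambda\times\Lambda$, since $\beta^0$ vanishes on fibres. On the torus swept out by translating along $u\in\Lambda$ and tensoring along $\xi\in\Lambda^*$, the Leray component $[\beta]$ gives the value
$$\pm\int_C(u\lrcorner\beta)\wedge\xi=\pm\beta(u,n\ell^{-1}\xi).$$
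The first loop maps to $\pm\ell(u)\in\Lambda^*$, and the second maps to $\pm n\ell^{-1}\xi\in\Lambda$. Therefore
$$\omega_\beta(\psi,v)=\pm\beta(\ell^{-1}\psi,v)\qquad(\psi\in\Lambda^*,\ v\in\Lambda).$$

Let $y_1,y_2\in\Lambda/\Z h$, and let $\psi_1,\psi_2,\psi_3\in H^1(N,\Z)$ lift a basis of $h^\circ$. Integrating over $K$ first, we find
\begin{equation}\label{five}
\int_{N^c}y_1y_2\psi_1\psi_2\psi_3\,\tilde\beta^{2n-1}=\pm(2n-1)\,\rho(\beta)\,\beta(h,\ell^{-1}\psi),\qquad\psi=\det(h,y_1,y_2,\cdot).
\end{equation}
Products with three classes from $Q$ vanish. The forms $\psi$ run through $h^\circ$, so (i) follows from Lemma \ref{lattice}(iii).

The class of $M$ is Poincar\'e dual in $N^c$ to the product of the three components of $\kappa$. By Lemma \ref{kappa}, this product is $\pm e\,\psi_1\psi_2$, where now $\psi_1,\psi_2$ lift a basis of $F^\circ$. The same method gives
$$\int_M\tilde\beta^{2n}=\pm2n(2n-1)\,\rho(\beta)\det\big(\omega_\beta|_{F^\circ\times F}\big).$$
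Split $\Lambda_\Q=F_\Q\oplus F_\Q^\perp$, with a basis $b_1,b_2$ of $F^\perp_\Q$ lifting an oriented basis of $\Lambda/F$. Then $\ell(b_1,b_2)=n/r$. Put $t=\beta(h,e)$. The condition $\beta\cdot\ell=0$ gives $\beta(b_1,b_2)=-nt/r^2$. The Pfaffian of $\beta$ is $q(\beta)$, so its block on $F\times F^\perp$ has determinant $-q(\beta)-nt^2/r^2$. As $\ell^{-1}F^\circ$ has basis $\frac rnb_1,\frac rnb_2$, we get
$$\det\big(\omega_\beta|_{F^\circ\times F}\big)=\pm\big(r^2q(\beta)+nt^2\big)/n^2.$$

Finally, $H^1(M,\Z)$ is the quotient of $H^1(N,\Z)$ by $e,\psi_1,\psi_2$. It has rank $3$, so $\omega^2=0$. The term $2n\int_M\omega\tilde\beta^{2n-1}$ is given by \eqref{five} with $y_1=e$, so that $\psi$ runs through $F^\circ$. By Lemma \ref{lattice}(iii), the image of $F^\circ$ in $I$ has cyclic cokernel of order $\ell(h,e)/m=r/m$.
\end{proof}

\subsection{Distinguishing the Deformation Types}
\begin{proof}[Proof of Theorem \ref{main}]
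Proposition \ref{chain} shows that (iii) implies (i), and (i) implies (ii). The possible types are given by Proposition \ref{exist} and Lemma \ref{lattice}. It remains to recover the type from the homotopy type.

The top non-zero cohomology of $N$ has degree $4n+3$, which gives $n$. If $n=1$, then $m=1$ and $N$ is diffeomorphic to $\Pic^0(X)\times X$. In this case, and by Proposition \ref{low}(i) in all others, $d$ is the order of the torsion of $H_1(N,\Z)$.

Let $n\geq3$. The lattice $\LL$ is the image of $H^2(N,\Z)$ in $\Hom(\pi_2(N),\Z)$. Modulo torsion, the kernel is $\bigwedge^2H^1(N,\Z)$, which has zero product with $\bigwedge^5H^1(N,\Z)$. So the group of polynomials on $\LL$ in Proposition \ref{numbers}(i) is a homotopy invariant. By Lemma \ref{lattice}(ii) and Gauss's lemma, the greatest common divisor of their coefficients is $(2n-1)\operatorname{cont}(\rho)/k$. The content of $\rho$ is non-zero and is the same for all types with this $n$. Hence $k$ and $m=n/k$ are homotopy invariants.

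For $n=2$ we need only separate $m=1$ from $m=2$. Since $b_1(X^{[2]})=3$ and $b_2(X^{[2]})=8$ \cite[Section 2]{Bou}, the spaces with $m=1$ have $b_2=20=\binom62+5$. If a space with $m=2$ were homotopy equivalent to one of these, then for both the image of $H^2$ in $\Hom(\pi_2,\Z)$ would have rank $5$. It would equal $\LL$ by Proposition \ref{low}(ii), and the preceding argument would give a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compact}(iii) and (iv)]
Let $M'$ be a finite cover of $M$. Then $M'\times\Pic^0(X)$ is a finite cover of $N$, so $H^2(M',\Z)$ has image $\LL$ in $\Hom(\pi_2,\Z)$. Since $\pi_1(M)$ is abelian, $H^1(M',\Q)=H^1(M,\Q)$. By \eqref{fujiki}, the polynomials $\int_{M'}\omega x^{2n-1}$, for $\omega\in\bigwedge^2H^1(M',\Q)$, depend only on the image of $x$ in $\LL$, and they span $q^{n-1}I_\Q$. This space determines the primitive irreducible form $q$, whose sign is fixed by its signature. It then determines the primitive sublattice $I\subset\LL$. Lemma \ref{lattice}(ii) now recovers $\gcd(m,n/m)$, which is $1$ for a Douady space. This proves (iv).

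For (iii), let $g:M\to X'^{[n]}$ be a homotopy equivalence followed by a covering of degree $s$. We mark the data of $X'^{[n]}$ with primes. As just shown, $g^*$ identifies $(\LL',q')$ with $(\LL,q)$. Modulo torsion, $g^*\tilde\beta'=\tilde\beta+\omega(\beta)$ for a homomorphism $\omega:\LL\to\bigwedge^2H^1(M,\Z)$. Applying \eqref{fujiki} on both sides gives
$$\pm s\Big(\frac1nq(\beta)+t'(\beta)^2+\iota'_{\omega'}(\beta)\Big)=\frac{r^2}nq(\beta)+t(\beta)^2+m\,\iota_{\omega(\beta)+g^*\omega'}(\beta)$$
for all $\beta$ and $\omega'$. Here $t(\beta)=\beta(h,e)$, and $t'$ is also an integral linear form.

The forms $\iota'_{\omega'}$ fill $I'$, which contains a primitive element of $\LL^*$. Comparing the terms in $\omega'$ therefore gives $m\mid s$. Setting $\omega'=0$ then gives $cq\equiv t^2\pmod m$, where $c=(\pm s-r^2)/n$. The number $c$ is an integer because $q$ represents $1$.

Let $\nu$ be a prime dividing $m$. Modulo $\nu$, the bilinear form of $q$ has rank at least $4$, and that of $t^2$ has rank at most $1$. So $\nu\mid c$, and $t$ vanishes modulo $\nu$ on $\LL$. Now $t$ is the intersection product with the primitive class $[0\times T]$, and $\LL^*=H^2(A,\Z)/\Z\ell$. Hence $\ell$ is a multiple of $[0\times T]$ modulo $\nu$. By \eqref{class}, $\nu$ divides $r$ and also divides $c_1$ modulo torsion, contrary to the assumption.
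\end{proof}

\begin{remark}
For $n\geq3$, the forms $m\,\iota_\omega$ in \eqref{fujiki} make up a sublattice of $I$ with elementary divisors $m$ and $r$. So for $r>1$ the cover in Theorem \ref{compact}(i) cannot be replaced by a Douady space itself.
\end{remark}

\subsection{Further Questions}
Theorem \ref{main} is a complete classification, but two finer questions about the compact spaces are not settled here. The first is whether the converse of Theorem \ref{compact}(ii) holds for $n\geq3$, that is, whether a finite cover of $M$ determines $d$ and $m$ and not only $\gcd(m,n/m)$. The second is whether the rank and the type together determine the deformation class of $M$ itself. The integral third cohomology of $M$ and of its covers is a natural place to look for further invariants.

\end{document}
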